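# Two generators of the alternating group can need $n^4\log n$ steps to mix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis conjectured that the random walk on the alternating group driven by any generating pair mixes in $O(n^3\log n)$ steps. We disprove this. For every large odd $n$ we give two $n$-cycles that generate $\mathrm{Alt}(n)$ and whose lazy walk has mixing time $\Theta(n^4\log n)$ and spectral gap $\Theta(n^{-4})$. A second pair needs $\Omega(n^4\log n)$ steps whether or not inverses and holding are allowed. We also show that $n^4\log n$ is the exact worst-case order for generating sets of $\mathrm{Sym}(n)$ of bounded size that contain a transposition. The construction comes from the slowly synchronizing automata of Szykuła and Vorel.

## 1. Introduction

Let $\mu$ be a probability measure whose support generates a finite group $G$, and let $U$ be uniform on $G$. Put
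$$d_\mu(t)=\|\mu^{*t}-U\|_{TV},\qquad t_{\rm mix}=\min\{t:d_\mu(t)\le 1/4\}.$$
The *lazy walk* on a generating set $S$ holds with probability $1/2$ and otherwise multiplies by a uniform element of $S\cup S^{-1}$. Permutations act on the right.

For the alternating group, Diaconis [2, Question 2] records "one of my old conjectures":

> I conjecture that the random walk based on any generating pair gets random in at most $n^3\log n$ steps.

The conjecture is restated in [5]. Its version for $\mathrm{Sym}(n)$ is listed as open in [1].

### Previous results

The lazy walk on $\{(1\,2),(1\,2\cdots n)\}$ mixes in $\Theta(n^3\log n)$ steps. The upper bound is due to Diaconis and Saloff-Coste [3] and the lower bound to Wilson [9]. The Rudvalis shuffle has the same order; see [9], and [10] for a recent cutoff theorem. To my knowledge, no larger order has been established for generating sets of bounded size.

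Helfgott, Seress and Zuk [5] proved that a random pair mixes in $n^3(\log n)^{O(1)}$ steps with high probability, and noted that this roughly matches the worst known examples. For arbitrary pairs, the diameter bound of Helfgott and Seress [6] gives a quasipolynomial upper bound for the lazy walk.

### New results

Throughout, $n$ is sufficiently large.

**Theorem 1.** Let $n$ be odd. On $\mathbb Z_n$, let $a$ be the map $x\mapsto x+1$, let $\tau$ transpose $0$ and $(n-1)/2$, and let $b=\tau a\tau$. Then $a,b$ generate $\mathrm{Alt}(n)$. Their lazy walk has spectral gap $\Theta(n^{-4})$, and
$$\Big(\frac1{8\pi^2}-o(1)\Big)n^4\log n\ \le\ t_{\rm mix}\ \le\ 8n^4\lceil\log_2(4n)\rceil .$$

The conjecture could also be read as concerning walks without inverses or without holding. One pair refutes all these readings.

**Theorem 2.** Let $n$ be odd and let $G$ be $\mathrm{Alt}(n)$ or $\mathrm{Sym}(n)$. There is a generating pair $g,h$ of $G$, with $g^2=h^4=1$, that has the following property. Fix $p>0$. Every measure $\mu$ supported on $\{1,g,h,h^{-1}\}$ with $\mu(g),\mu(h)\ge p$ defines an ergodic walk with
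$$t_{\rm mix}\ge\Big(\frac1{4\pi^2}-o(1)\Big)n^4\log n .$$
This includes the uniform measure on $\{g,h\}$.

**Theorem 3.** Let $S$ generate $\mathrm{Sym}(n)$ and contain a transposition. Let $\mu$ be a probability measure, not necessarily symmetric, with $\mu\ge p>0$ on $S\cup\{1\}$. Then
$$d_\mu(t)\le n\,2^{-\lfloor t/T_0\rfloor},\qquad T_0=\lceil n^4/(2p)\rceil. \tag{1}$$
For each fixed $m\ge2$, the largest mixing time of a lazy walk on such a set with $|S|\le m$ is $\Theta(n^4\log n)$.

### The idea and its sources

Szykuła and Vorel [8] let two reflections $\alpha:z\mapsto-z-1$ and $\beta:z\mapsto1-z$ act on an odd cycle. Their remaining letters act only on the edge $\{0,1\}$. The key feature is that about $n$ reflections are needed to bring a neighbouring edge to $\{0,1\}$. This forces long reset words.

We replace their merging letters by the transposition of that edge. A random word needs order $n^2$ steps to bring the neighbouring edge into place. Each card therefore makes about one random move along the cycle per $n^2$ steps, and it needs $n^2$ such moves to spread out.

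The factor $\log n$ uses a test function with a moving phase, following Wilson [9]. The usual worst-case bound on the increments of such a function is too weak here, and we replace it by the smoothing estimate of Lemma 6. The upper bound adapts the classical coupling for adjacent transpositions (see [7]). Pairs of permutations whose action on pairs of points has quadratic directed diameter, a related phenomenon, were constructed in [4].

## 2. A slowly varying function

Fix $j$ with $\gcd(j,n)=1$ and $|j-n/2|\le2$. One can take $j=(n-1)/2$ for odd $n$, $j=n/2-1$ for $n\equiv0\pmod4$, and $j=n/2-2$ for $n\equiv2\pmod 4$.

Let $a$ be $x\mapsto x+1$, let $\tau_y=(y\ \ y+j)$, and write $\tau=\tau_0$. Then $a^{-1}\tau_ya=\tau_{y+1}$. The pairs $\{y,y+j\}$ form a cycle through all of $\mathbb Z_n$, so $\langle a,\tau\rangle=\mathrm{Sym}(n)$.

Put $I=\{-2,-1,0,1,2\}$ and $K=\langle\tau_y:y\in I\rangle$. These five transpositions are disjoint. Every step considered in Sections 2 and 3 has the form
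$$ka^\delta,\qquad k\in K,\quad \delta\in\{-1,0,1\},$$
and this representation is unique.

Let $\theta=2\pi/n$, and let $\chi$ be the character of $\mathbb Z_n$ with $\chi(j)=e^{i\theta}$. Define functions on $\mathbb Z_n$ by
$$\rho(x)=\begin{cases}-x/j,&0\le x\le j,\\ -(n-x)/(n-j),&j\le x\le n,\end{cases}$$
$$v(x)=e^{i\theta\rho(x)},\qquad \psi_\delta(x)=\chi(x)v(x+\delta),\qquad \psi=\psi_0.$$
Then $|\psi|=1$ and $\psi(0)=\psi(j)=1$. Since $|\rho|\le1$,
$$\psi=\chi+O(1/n),\qquad \sum_x\psi(x)=O(1). \tag{2}$$

The increments of $\rho$ are $O(1/n)$, so $\psi_\delta=\psi+O(n^{-2})$. Also
$$\psi_\delta(x+j)=\psi_\delta(x)\exp\big(i\theta[1+\rho(x+j+\delta)-\rho(x+\delta)]\big). \tag{3}$$
The bracket always lies in $[0,2]$, and it is $O(1/n)$ for $x\in I$. Hence
$$\psi_\delta(y+j)=\psi_\delta(y)+O(n^{-2})\qquad(y\in I). \tag{4}$$
It follows that for every point $x$ and every step,
$$\psi(x\,ka^\delta)=\chi(\delta)\psi_\delta(xk)=\chi(\delta)\psi(x)+O(n^{-2}). \tag{5}$$

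**Lemma 4.** A symmetric walk on $\mathrm{Alt}(n)$ or $\mathrm{Sym}(n)$ with steps of the form $ka^\delta$ has spectral gap $O(n^{-4})$.

*Proof.* For a permutation $w$, let $f(w)=\psi(0w)\overline{\psi(1w)}$. Then $|f|=1$. By 2-transitivity and (2), the uniform mean of $f$ is
$$\frac{|\sum_x\psi(x)|^2-n}{n(n-1)}=O(1/n).$$
So $f$ has variance $1-o(1)$. By (5), each step changes $f$ by $O(n^{-2})$, so its Dirichlet form is $O(n^{-4})$. Apply the variational formula for the gap. ∎

## 3. The lower bound

Fix $p>0$. Call $\mu$ *admissible* if:

- it is supported on $Ka^{-1}\cup K\cup Ka$;
- $\mu(Ka)=\mu(Ka^{-1})=q$ for some $q\ge p$;
- $\mu(1)\ge p$, and $\mu(\sigma)\ge p$ for some $\sigma\in K\setminus\{1\}$.

Constants in this section may depend on $p$.

**Proposition 5.** Fix $0<\varepsilon<1$. There is a set $B$ of permutations that has measure $o(1)$ under the uniform laws of both $\mathrm{Alt}(n)$ and $\mathrm{Sym}(n)$, and satisfies $\mu^{*t}(B)=1-o(1)$ uniformly over admissible $\mu$ and
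$$0\le t\le T:=\Big\lfloor\frac{(1-\varepsilon)\,n^4\log n}{32\pi^2q}\Big\rfloor .$$

The proof occupies the rest of this section.

### 3.1. Conditioning on the schedule

Generate each step as follows. With probability $2p$ it is a *coin step*, in which an independent fair coin chooses between $1$ and $\sigma$. Otherwise, draw the step from the normalized remainder of $\mu$.

The *schedule* records which steps are coin steps, together with the permutations used at all other steps. It does not record the coins. Let $\mathcal F_t$ be the $\sigma$-field generated by its first $t$ entries. Let $H_t$ be the sum of the first $t$ exponents $\delta$; it is $\mathcal F_t$-measurable.

Let
$$X_0=\{0,j,2j,\dots,(\lfloor n/2\rfloor-1)j\},$$
let $X_t$ be its image after $t$ steps, and put $u_t(x)=\mathbb P(x\in X_t\mid\mathcal F_t)$. Then $u_{t+1}(x+\delta)=u_t'(x)$, where
$$u'_t(x)=\begin{cases}\tfrac12\big(u_t(x)+u_t(x\sigma)\big)&\text{at a coin step (so }\delta=0),\\ u_t(xk)&\text{at any other step }ka^\delta.\end{cases}$$
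Thus $u_t'$ arises from $u_t$ by swapping or averaging the two values on some of the pairs $\{y,y+j\}$ with $y\in I$. Define
$$D_t(y)=|u_t(y+j)-u_t(y)|,\qquad G_t=\sum_{y\in I}D_t(y),\qquad V(f)=\sum_{x\in\mathbb Z_n}|f(x+j)-f(x)|.$$

**Lemma 6.** We have
$$\sum_{t\ge0}\mathbb E\,G_t^2=O(n),\qquad \sum_{t<T}\mathbb E\,V(u_t)^2=O(n^5\log^2n).$$

*Proof.* Choose $y_0\in I$ such that $\tau_{y_0}$ is a factor of $\sigma$. A coin step lowers $\sum_xu_t(x)^2$ by at least $D_t(y_0)^2/2$, and every other step preserves this sum. Each step is a coin step with probability $2p$, independently of the past. Hence
$$\sum_t\mathbb E D_t(y_0)^2\le n/p.$$

If a step has $\delta=\pm1$ and $y,y+\delta\in I$, then $D_{t+1}(y+\delta)=D_t(y)$. Therefore
$$\mathbb E D_{t+1}(y+\delta)^2\ge q\,\mathbb E D_t(y)^2.$$
At most four applications give $\sum_t\mathbb E D_t(y)^2\le n/p^5$ for every $y\in I$. This proves the first estimate.

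For the second, pass to the moving frame $w_t(z)=u_t(z+H_t)$. Then $V(w_t)=V(u_t)$ and $\|w_{t+1}-w_t\|_1\le2G_t$.

The process $H$ is a symmetric nearest-neighbour walk with holding. Its expected time to move distance $n$ is $n^2/(2q)$. Applying Markov's inequality on successive blocks gives an integer $L=O(n^2\log n)$ such that, for each $t$, the values $H_t,\dots,H_{t+L-1}$ cover all residues modulo $n$ with probability at least $1-n^{-10}$.

On this event, choose for each $z$ a time $s(z)\in[t,t+L)$ with $z+H_{s(z)}\equiv0$. These times are distinct, and
$$|w_{s(z)}(z+j)-w_{s(z)}(z)|\le G_{s(z)}.$$
Compare $w_t$ with $w_{s(z)}$ at the points $z$ and $z+j$, and sum over $z$. This gives
$$V(u_t)\le\sum_zG_{s(z)}+2\sum_{s=t}^{t+L-1}\|w_{s+1}-w_s\|_1\le5\sum_{s=t}^{t+L-1}G_s .$$
Off the event we use $V(u_t)\le n$. By Cauchy–Schwarz,
$$\sum_{t<T}\mathbb E V(u_t)^2\le25L^2\sum_{s\ge0}\mathbb E G_s^2+Tn^{-8}=O(n^5\log^2n).\qquad∎$$

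### 3.2. The conditional mean

For $X\subseteq\mathbb Z_n$ let $\Phi(X)=\sum_{x\in X}\psi(x)$. Put
$$M_t=\chi(-H_t)\,\mathbb E[\Phi(X_t)\mid\mathcal F_t]=\chi(-H_t)\sum_x\psi(x)u_t(x),\qquad \lambda=1-\frac{16\pi^2q}{n^4}.$$

**Lemma 7.** Uniformly for $t\le T$, we have $\mathbb E|M_t-\lambda^tM_0|=O(\sqrt n\log n)$.

*Proof.* Let $\delta$ be the exponent of step $t+1$. Then
$$M_{t+1}=\chi(-H_t)\sum_x\psi_\delta(x)u_t'(x).$$
Passing from $u_t$ to $u'_t$ moves mass at most $D_t(y)$ between $y$ and $y+j$, for each $y\in I$. So (4) gives
$$M_{t+1}=\chi(-H_t)\sum_x\chi(x)v(x+\delta)u_t(x)+O(n^{-2}G_t). \tag{6}$$
Put $\kappa=\theta/j+\theta/(n-j)=O(n^{-2})$.

*Drift.* We have
$$\mathbb E\,v(x+\delta)=v(x)+q\big(v(x+1)+v(x-1)-2v(x)\big).$$
Both $2-2\cos(\theta/j)$ and $2-2\cos(\theta/(n-j))$ equal $16\pi^2n^{-4}+O(n^{-5})$. Hence
$$\frac{\mathbb E\,v(x+\delta)}{v(x)}=\begin{cases}\lambda+O(n^{-5}),&x\ne0,j,\\ \lambda-iq\kappa+O(n^{-4}),&x=0,\\ \lambda+iq\kappa+O(n^{-4}),&x=j.\end{cases}$$
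Since $\psi(0)=\psi(j)=1$, the two terms involving $\kappa$ contribute $iq\kappa\,(u_t(j)-u_t(0))$ to the expected sum in (6). Therefore
$$\mathbb E[M_{t+1}\mid\mathcal F_t]=\lambda M_t+R_t,\qquad |R_t|=O(n^{-2}G_t+n^{-4}). \tag{7}$$

*Fluctuations.* For $0\le x<n$ put $\zeta(x)=x/n$ and $c(x)=\mathbf 1_{x<j}-j/n$, and extend both periodically. Then $c(x)=\zeta(x-j)-\zeta(x)$. Thus for any function $f$ and any shift $e$,
$$\Big|\sum_xc(x+e)f(x)\Big|=\Big|\sum_x\zeta(x+e)\big(f(x+j)-f(x)\big)\Big|\le V(f). \tag{8}$$
Moreover $\theta(\rho(x+1)-\rho(x))=-\kappa c(x)$, so
$$v(x+1)-v(x)=-i\kappa c(x)v(x)+O(n^{-4}),$$
$$v(x-1)-v(x)=i\kappa c(x-1)v(x)+O(n^{-4}).$$
By (3), $V(\psi)\le2\theta n=4\pi$, and so $V(\psi u_t)\le V(u_t)+4\pi$. Apply (8) with $f=\psi u_t$ in (6), and use $G_t\le5$. We obtain
$$|M_{t+1}-M_t|=O\big(n^{-2}(V(u_t)+1)\big). \tag{9}$$

*Summation.* Let $\xi_{t+1}=M_{t+1}-\mathbb E[M_{t+1}\mid\mathcal F_t]$. Then
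$$M_t-\lambda^tM_0=\sum_{s<t}\lambda^{t-1-s}(R_s+\xi_{s+1}).$$
By (7), Lemma 6 and Cauchy–Schwarz,
$$\sum_{s<T}\mathbb E|R_s|=O\big(n^{-2}\sqrt{Tn}+Tn^{-4}\big)=O(\sqrt{n\log n}).$$
The $\xi_s$ are orthogonal, and $\mathbb E|\xi_{s+1}|^2\le\mathbb E|M_{s+1}-M_s|^2$. By (9) and Lemma 6,
$$\sum_{s<T}\mathbb E|\xi_{s+1}|^2=O(n\log^2n).$$
Since $0<\lambda<1$, the lemma follows. ∎

### 3.3. The conditional variance

**Lemma 8.** For every $t$, $\operatorname{Var}(\Phi(X_t)\mid\mathcal F_t)\le10n$.

*Proof.* Fix the schedule up to time $t$. Set $\phi_t=\psi$ and define $\phi_s$ backwards. If step $s+1$ is a coin step, let
$$\phi_s(x)=\tfrac12\big(\phi_{s+1}(x)+\phi_{s+1}(x\sigma)\big).$$
If it is a scheduled permutation $w$, let $\phi_s(x)=\phi_{s+1}(xw)$.

Then $\sum_{x\in X_s}\phi_s(x)$ is a martingale in the coins. It starts at a constant, ends at $\Phi(X_t)$, and changes only at coin steps. At such a step its increment is
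$$\pm\tfrac12\sum_{x\in X_s}\big(\phi_{s+1}(x)-\phi_{s+1}(x\sigma)\big).$$
At most ten terms are nonzero. By Cauchy–Schwarz and the parallelogram law, the squared modulus of the increment is at most
$$\tfrac{10}{4}\sum_x|\phi_{s+1}(x)-\phi_{s+1}(x\sigma)|^2=10\big(\|\phi_{s+1}\|_2^2-\|\phi_s\|_2^2\big).$$
Other steps preserve the norm. These bounds therefore sum to at most $10\|\psi\|_2^2=10n$. ∎

### 3.4. Proof of Proposition 5

Let
$$B=\{w:\ |\Phi(X_0w)|\ge n^{1/2+\varepsilon/4}\}.$$
If $w$ is uniform in either group, then $X_0w$ is a uniform subset of size $\lfloor n/2\rfloor$. By (2),
$$\mathbb E|\Phi(X_0w)|^2\le\sum_x|\psi(x)|^2+\Big|\sum_x\psi(x)\Big|^2=n+O(1).$$
So $B$ has uniform measure $o(1)$.

By (2) again,
$$|M_0|=\Big|\sum_{0\le\ell<\lfloor n/2\rfloor}e^{i\theta\ell}\Big|+O(1)=(1/\pi+o(1))n.$$
For $t\le T$ we have $\lambda^t\ge(1-o(1))n^{-(1-\varepsilon)/2}$, and so $|\lambda^tM_0|\ge n^{1/2+\varepsilon/2}/4$. Lemmas 7 and 8 give
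$$\mathbb E\big|\chi(-H_t)\Phi(X_t)-\lambda^tM_0\big|=O(\sqrt n\log n).$$
Markov's inequality now yields $\mu^{*t}(B)=1-o(1)$. ∎

## 4. Proof of Theorem 3

Let the transposition in $S$ exchange the two points of the pair $e$.

**The pair chain.** Let $\mu$ act on the $N=\binom n2$ unordered pairs of points. This chain is irreducible and doubly stochastic, so every mean return time equals $N$.

If a transition $z\to z'$ has probability at least $p$, then conditioning on the first step from $z$ shows that the mean hitting time of $z$ from $z'$ is at most $N/p$. Every pair can be reached from $e$ by at most $N-1$ such transitions. Hence the mean hitting time of $e$, from any pair, is at most $(N-1)N/p$.

**The coupling.** Run two decks, one started at the identity and one uniform. With probability $2p$, make a coin step, in which each deck applies the identity or the transposition according to a fair coin. Otherwise, apply to both decks the same permutation, drawn from the normalized remainder of $\mu$.

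At a coin step, use opposite coins if some card occupies one point of $e$ in the first deck and the other point in the second. In all other cases use equal coins. Each deck then performs the $\mu$-walk.

Call a card *matched* if it has the same position in both decks. A matched card stays matched, because opposite coins are never used when a matched card lies in $e$.

Now consider the pair formed by the two positions of an unmatched card. If this pair is $e$, a coin step matches the card. If it is not $e$, at most one of its points lies in $e$, so a coin step applies the transposition to the pair with probability $1/2$. Thus the pair follows the pair chain until the first coin step taken at $e$, at which time the card is matched.

**The matching time.** Excursions of the pair chain from $e$ are independent and have mean length $N$. Each begins with a coin step with probability $2p$. By Wald's identity, the mean matching time of a given card, from any configuration, is at most
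$$\frac{(N-1)N}p+\frac N{2p}\le\frac{n^4}{4p}.$$
So in each block of $T_0$ steps, an unmatched card becomes matched with conditional probability at least $1/2$. A union bound over the cards and the coupling inequality prove (1).

**Sharpness.** For a lazy walk with $|S|\le m$, take $p=1/(4m)$ in (1) to get $t_{\rm mix}=O(mn^4\log n)$. The lazy walk on $\{a,\tau\}$ from Section 2 is admissible, with $p=q=1/6$ and $\sigma=\tau$. Proposition 5 gives the matching lower bound for all large $n$. ∎

## 5. The generating pairs

In this section $n$ is odd and $j=(n-1)/2$, so $a$ is an even permutation.

### Proof of Theorem 1

The group $\langle a,\tau a\tau\rangle$ is normalized by $a$ and $\tau$, which generate $\mathrm{Sym}(n)$. It is nontrivial and consists of even permutations. Hence it is $\mathrm{Alt}(n)$.

Let $s$ equal $1,a,a^{-1}$ with probabilities $\frac12,\frac14,\frac14$. Let $\eta,\eta'$ be uniform on $\{1,\tau\}$, with all three variables independent. The step law $\mu$ of the lazy walk on $\{a,b\}$ is the law of $\eta s\eta$. Let $\nu$ be the law of $\eta s\eta'$, a measure on $\mathrm{Sym}(n)$.

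For independent copies of these variables and $t\ge1$,
$$(\eta_1s_1\eta_1)\cdots(\eta_ts_t\eta_t)\,\eta_{t+1}=\eta_1\,s_1\,(\eta_1\eta_2)\,s_2\cdots s_t\,(\eta_t\eta_{t+1}).$$
The factors $\eta_1,\eta_1\eta_2,\dots,\eta_t\eta_{t+1}$ are independent and uniform on $\{1,\tau\}$, so this product has law $\nu^{*t}$. Multiplication is a bijection from $\mathrm{Alt}(n)\times\{1,\tau\}$ to $\mathrm{Sym}(n)$. Therefore
$$d_\mu(t)=d_\nu(t)\qquad(t\ge1).$$

The measure $\nu$ is admissible with $q=1/4$ and $\sigma=\tau$, so Proposition 5 gives the lower bound. Also $\nu\ge1/16$ on $\{1,\tau,a\}$, so (1) gives
$$d_\mu(t)\le n\,2^{-\lfloor t/(8n^4)\rfloor},$$
and hence the upper bound.

Every nontrivial eigenvalue $\gamma$ satisfies $|\gamma|^t\le2d_\mu(t)$ for all $t$ [7, §12.2]. Letting $t\to\infty$ gives $|\gamma|\le2^{-1/(8n^4)}$, so the gap is $\Omega(n^{-4})$. Lemma 4 shows that it is $O(n^{-4})$. ∎

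### Proof of Theorem 2

Let $r$ be the reflection $x\mapsto j-x$. Then $rar=a^{-1}$ and $r\tau_yr=\tau_{-y}$. (In the coordinate $z=-2x$, the maps $r$ and $ra$ are exactly the letters $\beta$ and $\alpha$ of [8], and $\tau=(0\ 1)$.) Set
$$g=rl,\qquad h=rka,$$
with $k,l$ chosen as follows.

| Group | $k$ | $l$ |
|---|---|---|
| $\mathrm{Alt}(n)$, $n\equiv3 \pmod 4$ | $\tau_0$ | $\tau_0$ |
| $\mathrm{Alt}(n)$, $n\equiv1 \pmod 4$ | $\tau_{-1}\tau_1$ | $\tau_{-1}\tau_1$ |
| $\mathrm{Sym}(n)$ | $\tau_0$ | $1$ |

Both $k$ and $l$ commute with $r$. Hence $g^2=1$ and
$$h^2=ka^{-1}ka=:\sigma\in K\setminus\{1\},$$
so $h^4=1$. Furthermore,
$$gh=lka,\qquad gh^{-1}=lak,\qquad hg=ka^{-1}l,\qquad h^{-1}g=a^{-1}kl. \tag{10}$$
The first two products lie in $Ka$ and the last two in $Ka^{-1}$.

**Generation.** The reflection $r$ is a product of $(n-1)/2$ transpositions. So in the first two rows $g$ and $h$ are even. By (10), $\langle g,h\rangle$ contains $\langle a,kak\rangle$, a nontrivial normal subgroup of $\langle a,k\rangle$. It thus suffices to check that $\langle a,k\rangle\supseteq\mathrm{Alt}(n)$.

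We already know this for $k=\tau_0$. For $k=\tau_{-1}\tau_1$, the group contains every $\tau_y\tau_{y+2}$. Multiplying these for $y=0,2,\dots,n-1$ gives $\tau_0\tau_1=b^{-1}a$. So the group contains $\langle a,b\rangle=\mathrm{Alt}(n)$.

In the third row, $(hg)^{-1}gh=a^2$. Since $n$ is odd, $\langle g,h\rangle$ contains $a$. It then contains $\tau=gha^{-1}$, so it is $\mathrm{Sym}(n)$.

**Ergodicity.** An irreducible walk on a finite group is periodic only if its support lies in a coset of a proper normal subgroup. In the first two rows this is impossible because $\mathrm{Alt}(n)$ is simple and $g\neq h$. In the third it is impossible because $g$ and $h$ have opposite signs.

**Mixing time.** Let $\mu_0$ be $\mu$ conditioned on not being the identity. By (10), $\mu_0^{*2}$ is admissible with parameter $p^2$, and
$$q=\mu_0(g)\big(1-\mu_0(g)\big)\le\tfrac14.$$
Take $B$ and $T$ from Proposition 5 for this measure, and put $B'=B\cdot\{1,g,h,h^{-1}\}$. Then $U(B')=o(1)$, while $\mu_0^{*s}(B')=1-o(1)$ uniformly for $s\le2T$.

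The law $\mu^{*t}$ is a mixture of the laws $\mu_0^{*s}$ with $s\le t$. Hence $d_\mu(2T)=1-o(1)$. Finally,
$$2T\ge\frac{(1-\varepsilon)n^4\log n}{4\pi^2}-2,$$
and $\varepsilon$ is arbitrary. ∎

## 6. A consequence for automata, and what remains open

Gonze, Gusev, Gerencsér, Jungers and Volkov [4, §2.2] suspected that three-letter automata whose letters generate the full transformation monoid have reset words of length $o(n^2)$. Estimate (5) refutes this too.

**Corollary 9.** Let $\omega$ send $j$ to $0$ and fix every other point of $\mathbb Z_n$. The letters $a,\tau,\omega$ generate the full transformation monoid, and every word in them that acts as a constant map has length $\Omega(n^2)$.

*Proof.* The group $\mathrm{Sym}(n)$ together with any map of rank $n-1$ generates the full monoid. Let $y=\lfloor n/2\rfloor j$, and for a word $w$ consider $\psi(0w)\overline{\psi(yw)}$. This equals $-1+O(1/n)$ for the empty word and $1$ for a constant map. By (5), appending $a$ or $\tau$ changes it by $O(n^{-2})$. Appending $\omega$ does not change it, since $\psi(0)=\psi(j)$. ∎

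We do not prove that $O(n^4\log n)$ steps suffice for every generating pair. There is, however, a reason to expect that $4$ is the right exponent for the spectral gap. The lazy walk on a bounded generating set has gap $\Omega(\mathrm{diam}^{-2})$ [3]. A bounded generating set with gap $o(n^{-4})$ would therefore refute the conjecture that these groups have diameter $O(n^2)$ for all generating sets (see [1]).
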